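\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pf}{\mathrm{Pf}\!\int_0^\infty}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\hP}{\hat\Pi}

\begin{document}

\title{How large is the last two-loop\\ electroweak Sudakov logarithm?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At TeV energies, the two-loop electroweak corrections to fermion pair production contain up to four powers of $\ln(s/M_W^2)$. The coefficient of the first power depends on the whole mass spectrum, and has so far been estimated from a model with a single mass and no $\gamma$--$Z$ mixing. I calculate its mass-dependent part, the two-loop rapidity anomalous dimension, for a broken gauge theory with arbitrary masses. For the Standard Model the result is given in closed form, exactly in $M_W$, $M_Z$, $M_H$ and $m_t$. For a left-handed charged lepton it is $8.0$ in units of $(g^2/16\pi^2)^2$, against $23.3$ in the single-mass model.
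\end{abstract}

\section{Introduction}

Far above the weak scale, virtual $W$ and $Z$ bosons produce large double and single logarithms of $s/M_W^2$ \cite{oneloop}. Ciafaloni \cite{source} observed that these cancel accidentally in the one-loop cross section for $e^+e^-\to\mu^+\mu^-$. He estimated the two-loop terms at 1\% for $\sqrt s=1$ TeV, and concluded that percent accuracy requires their calculation.

Much of that calculation has since been done. The leading logs were resummed in \cite{FLMM} and the next two towers in \cite{KPS}. The first two towers have been confirmed by two-loop diagrams and recently automated \cite{NLL}. The most complete analytic result is that of Jantzen, K\"uhn, Penin and Smirnov \cite{JKPS,JKPSletter}, who reached the two-loop single log. They obtained it in an $SU(2)$ model with degenerate gauge bosons, massless fermions, and $M_H=M_W$ or $M_H=0$. They assigned an error of 20\% to its use in the Standard Model (SM), where the exact coefficient is a multiscale problem.

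In the effective theory approach \cite{CGKM,CFKM}, the same quantity is the logarithmic part of the two-loop matching at the weak scale. It is needed for NNLL resummation of the exponent, and is listed as uncalculated in \cite{missing}. Later work includes two-loop form factors in an $SU(N)$--Higgs model \cite{AK} and a numerical evaluation of the full two-loop amplitude for $u\bar u\to\mu^+\mu^-$ at $\sqrt s=100$ GeV \cite{numerical}. I know of no determination of the SM coefficient.

Here I derive it. The result for arbitrary masses is eq.~(\ref{master}), and its SM form is eq.~(\ref{SM}). The inputs are the standard factorization of Sudakov amplitudes, recalled in the next section, and the known one-loop gauge boson self-energies. No two-loop result is used in the derivation, so the known special cases serve as independent checks.

\section{Rapidity divergences and single logs}

Let ${\cal F}(Q^2)$ be the spacelike form factor of a massless fermion, without Yukawa couplings, in a gauge singlet external field. For the moment all gauge bosons are massive. Up to power corrections \cite{Collins,JKPS,CGKM},
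\be\label{evol}
\frac{\partial\ln{\cal F}}{\partial\ln Q^2}
=\int_{\mu^2}^{Q^2}\frac{dx}{x}\,\gamma(x)+\zeta(Q^2)+\xi(\mu).
\ee
The first two terms come from the $\overline{\rm MS}$ hard coefficient. The functions $\gamma$ and $\zeta$ depend only on the running couplings, and are given to two loops in eq.~(17) of \cite{JKPS}. All masses enter through $\xi$, and its two-loop term is the unknown.

The factorization theorem behind eq.~(\ref{evol}) writes ${\cal F}$ as a product of the hard coefficient, two collinear factors and a soft factor ${\cal S}$. Rapidity divergences cancel in the product, and for this reason $\xi$ is the coefficient of the rapidity log in $\ln{\cal S}$ \cite{Collins,CJNR}. With the exponential damping of \cite{ESV} as a regulator,
\be
{\cal S}=\Big\langle P\exp i\Big[\int_0^\infty\! d\sigma\,e^{-\delta\sigma}\,n\cdot A(\sigma n)
+\int_0^\infty\! d\bar\sigma\,e^{-\bar\delta\bar\sigma}\,\bar n\cdot A(-\bar\sigma\bar n)\Big]\Big\rangle ,
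\ee
\be\label{def}
\xi=\Big[\lim_{\delta\bar\delta\to0}\frac{\partial\ln{\cal S}}{\partial\ell}\Big]_{\overline{\rm MS}},
\qquad \ell=-\ln(\delta\bar\delta)-\gamma_E .
\ee
Here $n^2=\bar n^2=0$ and $n\cdot\bar n=2$, and the metric has been rotated to Euclidean. By boost invariance ${\cal S}$ depends only on the product $\delta\bar\delta$, so $\partial_\ell=-\delta\,\partial_\delta$. I take ${\cal S}$ to be diagonal on the fermion multiplet; in the SM this follows from charge conservation.

My conventions are as follows. In $A=\sum_aA^aT^a$ the fields are real mass eigenstates and the generators include the couplings. Thus $[T^a,T^b]=i\sum_cf^{abc}T^c$, with $f$ totally antisymmetric. No sum is implicit, and $C_a=T^aT^a$. When it is not an index, the name of a particle stands for its squared mass, and $L_a=\ln(a/\mu^2)$. I work in $4-2\epsilon$ dimensions, in units $\mu^2e^{\gamma_E}=1$, and omit a factor $1/16\pi^2$ per loop. Finally, $\zeta_2$ and $\zeta_3$ are Riemann zeta values.

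In the 't~Hooft--Feynman gauge, the propagator over a distance $r$ is
\[
\delta_{\mu\nu}\int_0^\infty d\tau\,\tau^{\epsilon-2}\,e^{-a\tau-r^2/4\tau}.
\]
Between the two lines $r^2=4\sigma\bar\sigma$, and
$\int d\sigma\,d\bar\sigma\,e^{-\sigma\bar\sigma/\tau-\delta\sigma-\bar\delta\bar\sigma}\to\tau(\ell-\ln\tau)$.
One boson exchange therefore gives
\be\label{one}
\xi^{(1)}_{\rm bare}=-2\sum_aC_a\,\Gamma(\epsilon)\,a^{-\epsilon}
=-2\sum_aC_a\int\frac{[dx]}{x+a},\qquad
\int[dx]\equiv\int_0^\infty\frac{x^{-\epsilon}\,dx}{\Gamma(1-\epsilon)} ,
\ee
where $x$ is the squared transverse momentum.

\section{Two loops with arbitrary masses}

Diagrams attached to a single line cannot depend on $\delta$ or $\bar\delta$, again by boost invariance. This leaves the two ladders, the three-boson vertex and the self-energy insertion. The treatment below follows the pattern of the massless calculations \cite{webs}, with one important difference: for unequal masses the planar ladder does not drop out of $\ln{\cal S}$.

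All group factors can be written in terms of
\be
G_{ab|c}=\frac12\sum_df^{abc}f^{abd}\{T^c,T^d\},\qquad
R_{b|ac}=G_{ab|c}+G_{bc|a}-G_{ac|b}.
\ee
Taking the logarithm of ${\cal S}$ subtracts $\frac12\{C_a,C_b\}$ from the factor of each ladder. The planar ladder, the crossed ladder and the vertex then carry
\begin{align}
P_{ab}&=T^aC_bT^a-\tfrac12\{C_a,C_b\}=\sum_c\big(G_{ab|c}-G_{ac|b}\big),\label{P}\\
X_{ab}&=\tfrac12\big(T^aT^bT^aT^b+T^bT^aT^bT^a-\{C_a,C_b\}\big)=-\tfrac12\sum_cR_{c|ab},\label{X}\\
&\quad f^{abc}\big(T^aT^bT^c-T^cT^bT^a\big)=iR_{b|ac}.\label{R}
\end{align}
The first identity follows from $P_{ab}=-\frac12[T^a,[T^a,C_b]]$, and the second from $2X_{ab}-P_{ab}-P_{ba}=[T^a,T^b]^2$. The third follows from
$2(ABC-CBA)=\{[A,B],C\}+\{[B,C],A\}+\{[A,C],B\}$.

\paragraph{Ladders.}
Attach $a$ at $\sigma_1$ and $b$ at $\sigma_2<\sigma_1$. Set $\sigma_i=\tau_ip_i$, $p_1=(1-v)p$ and $p_2=vp$, so that $0<v<v_0=\tau_1/(\tau_1+\tau_2)$. The two $\bar\sigma$ integrals give $1/[(p_i+\bar\delta)(p+2\bar\delta)]$, with $i=1$ for the planar and $i=2$ for the crossed diagram.

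The derivative $-\delta\partial_\delta$ turns the damping factor into a normalized exponential distribution for $p$, with mean $1/\{\delta[(1-v)\tau_1+v\tau_2]\}$. Hence $p\gg\bar\delta$. Apart from the Jacobian $\tau_1\tau_2$, the two diagrams reduce to
\[
\int_0^{v_0}\frac{dv}{1-v}=\ln\Big(1+\frac{\tau_1}{\tau_2}\Big),\qquad
\overline{\int_0^{v_0}\frac{dv}{v+\bar\delta/p}}\;\to\;\ln v_0+\ell-\ln\tau_1=\ell-\ln(\tau_1+\tau_2),
\]
where the long bar is the average over $p$. Their contribution to $\xi$ is
\be\label{ladder}
4\sum_{ab}\Big[P_{ab}\,\Lambda(a,b)+X_{ab}\big\langle\ell-\ln(\tau_1+\tau_2)\big\rangle_{ab}\Big],
\ee
with $\langle\cdots\rangle_{ab}=\int d\tau_1d\tau_2\,(\tau_1\tau_2)^{\epsilon-1}e^{-a\tau_1-b\tau_2}(\cdots)$ and $\Lambda(a,b)=\langle\ln(1+\tau_1/\tau_2)\rangle_{ab}$.

By eq.~(\ref{P}), only the differences $\Lambda(a,b)-\Lambda(a,c)$ occur, and these are finite. At $\epsilon=0$ one has $-b\,\partial_b\Lambda=f(b/a)$, where
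\be\label{f}
f(y)=\int_0^\infty\frac{dr\,\ln(1+r)}{r\,(1+r/y)}=\zeta_2-\Li_2(1-y).
\ee
Consequently
\be\label{h}
\Lambda(a,b)-\Lambda(a,c)=h(c/a)-h(b/a),\qquad
h(y)=\int_0^y\frac{dy'}{y'}f(y')=2\Li_3(y)-\ln y\,\Li_2(y).
\ee
The function $h$ is real for all $y>0$.

\paragraph{Three-boson vertex.}
Attach $a$ and $b$ as before, and $c$ at $\bar\sigma$. The Gaussian integral over the position of the vertex gives
\[
\Upsilon=\int d^3\tau\;U^{\epsilon-2}\exp\Big[-a\tau_1-b\tau_2-c\tau_3-\frac{\bar\sigma(\tau_2\sigma_1+\tau_1\sigma_2)}{U}\Big],
\qquad U=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1 .
\]
The three-point function contracted with $n,n,\bar n$ is $2f^{abc}(\partial_{\sigma_1}-\partial_{\sigma_2})\Upsilon$, and it multiplies $i^3T^aT^bT^c$. The mirror diagram has the opposite sign and the reverse order of generators. By eq.~(\ref{R}), their sum is $2R_{b|ac}(\partial_{\sigma_1}-\partial_{\sigma_2})\Upsilon$.

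Now integrate over $\bar\sigma$, set $\sigma_2=r\sigma_1$ and apply $-\delta\partial_\delta$. The result is
\be\label{vertex}
2\sum_{abc}R_{b|ac}\int d^3\tau\;U^{\epsilon-1}e^{-a\tau_1-b\tau_2-c\tau_3}\;
\overline{\int_0^1\frac{(\tau_1-\tau_2)\,dr}{(\tau_2+r\tau_1+\bar\delta U/\sigma_1)^2}}\;,
\ee
where $\sigma_1$ is exponentially distributed with mean $1/[\delta(1+r)]$. The regulator matters only when $r$ and $\tau_2$ both tend to zero. The last factor can therefore be replaced by
\[
\frac{1}{\tau_2+\eta}-\frac{2}{\tau_1+\tau_2},\qquad
\ln\eta=\overline{\ln(\bar\delta\tau_1\tau_3/\sigma_1)}=\ln(\tau_1\tau_3)-\ell .
\]

In the first term put $\tau_2=u\rho$ with $\rho=\tau_1\tau_3/(\tau_1+\tau_3)$, so that $U=\tau_1\tau_3(1+u)$. For $u<1$, subtract and add back the value at $u=0$ of the function multiplying $1/(\tau_2+\eta)$. The added piece is proportional to $\ln(\rho/\eta)=\ell-\ln(\tau_1+\tau_3)$. By eq.~(\ref{X}), it cancels the crossed ladder in eq.~(\ref{ladder}) exactly. Thus $\ln{\cal S}$ is linear in $\ell$ for any masses, as factorization demands.

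What is left of eq.~(\ref{vertex}) is $2\sum R_{b|ac}\,[A(a,c;b)-2E(a,b;c)]$, with
\begin{align}
A(a,c;b)&=\Big\langle\int_0^\infty\frac{du}{u}\Big[(1+u)^{\epsilon-1}e^{-b\rho u}-\Theta(1-u)\Big]\Big\rangle_{ac},\\
E(a,b;c)&=\int d^3\tau\,\frac{U^{\epsilon-1}}{\tau_1+\tau_2}\,e^{-a\tau_1-b\tau_2-c\tau_3}
=\int[dx]\,\frac{B_{ab}(x)}{x+c}.
\end{align}
Here $B_{ab}$ is the one-loop scalar two-point function. Both $A$ and $E$ are symmetric in their first two arguments, so the sum can be rearranged as
\be\label{rest}
\sum_{abc}G_{ab|c}\Big[2A(a,c;b)+2A(b,c;a)-2A(a,b;c)-4E(a,b;c)\Big].
\ee

At $b=0$ the $u$ integral in $A$ is $\zeta_2\epsilon+\zeta_3\epsilon^2+\dots$, while $\partial_bA$ is finite at $\epsilon=0$. Therefore
\be\label{A}
A(a,c;b)=\frac{\zeta_2}{\epsilon}-\zeta_2(L_a+L_c)+\zeta_3-\psi(a,c;b),\qquad
\psi(a,c;b)=\int_0^bdb'\,\Phi(a,b',c).
\ee
The symmetric function $\Phi$ is well known \cite{DT}:
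\be\label{Phi}
\Phi(a,b,c)=\int\frac{d^3\tau}{U}\,e^{-a\tau_1-b\tau_2-c\tau_3}
=\frac{2\Li_2(w)-2\Li_2(\bar w)+\ln(w\bar w)\ln\frac{1-w}{1-\bar w}}{c\,(w-\bar w)},
\ee
where $w\bar w=a/c$ and $(1-w)(1-\bar w)=b/c$. To integrate it, note that $db=-c(w-\bar w)\,dw/w$ at fixed $a,c$, and that $\{w,\bar w\}=\{1,a/c\}$ at $b=0$. Choosing $a\le c$, one finds
\be\label{psi}
\psi(a,c;b)=h\Big(\frac ac\Big)-\zeta_2\ln\frac ac+2\zeta_3
-\sum_{w'=w,\bar w}\Big[2\Li_3(w')-\ln\frac ac\;\Li_2(w')\Big].
\ee

The planar ladder and the $A$ terms add up to $\sum G_{ab|c}\,[2\zeta_2/\epsilon+\omega(a,b;c)]$, where
\begin{align}
\omega(a,b;c)={}&2\zeta_3-4\zeta_2L_c+2\big[\psi(a,b;c)-\psi(a,c;b)-\psi(b,c;a)\big]\nonumber\\
&+2\big[h(c/a)+h(c/b)-h(a/b)-h(b/a)\big].\label{omega}
\end{align}

\paragraph{Self-energy.}
The $k_\mu k_\nu$ part of the corrected propagator is a total derivative along both lines, and gives no rapidity log. The rest is a superposition of free propagators, so it enters as in eq.~(\ref{one}). The $E$ term of eq.~(\ref{rest}) has the same form. Together with the one-loop term, they give $-2\int[dx]\sum T^cT^d\hat D_{cd}$, with
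\be\label{pinch}
\hat D_{cd}=\frac{\delta_{cd}}{x+c}+\frac{\hP_{cd}(x)}{(x+c)(x+d)},\qquad
\hP_{cd}=\Pi_{cd}+(2x+c+d)\sum_{ab}f^{abc}f^{abd}B_{ab}.
\ee
Here $\Pi$ is the transverse self-energy in the 't~Hooft--Feynman gauge. The combination $\hP$ is precisely the gauge independent self-energy of the pinch technique \cite{DS}, which coincides with that of the background Feynman gauge \cite{DWD}. It obeys QED-like Ward identities, so $\sum T^cT^d\hat D_{cd}$ is finite once couplings and masses are renormalized. I use $\overline{\rm MS}$ couplings and on-shell masses.

Only the divergence at large $x$ remains. Let $i$ label the factors of the gauge group, with coupling $g_i$ and Casimir $C_i$ for the external fermion. Up to terms suppressed by masses,
\be\label{tail}
\sum_{cd}T^cT^d\hat D_{cd}\to\sum_i\frac{g_i^2C_i}{x}\Big[1+g_i^2\Big(\Big(\frac{\mu^2}{x}\Big)^{\epsilon}\pi_i(\epsilon)-\frac{\beta_i}{\epsilon}\Big)\Big].
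\ee
For $n_f$ Dirac fermions and $n_s$ complex scalars, the massless self-energy is
\begin{align}
\pi_i(\epsilon)&=\frac{e^{\gamma_E\epsilon}\,\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}\;
\frac{(11-7\epsilon)C_A-4(1-\epsilon)T_Fn_f-T_Fn_s}{3-2\epsilon}\nonumber\\
&=\Big(1-\frac{\zeta_2\epsilon^2}{2}\Big)\Big(\frac{\beta_i}{\epsilon}+k_i+\kappa_i\,\epsilon\Big)+O(\epsilon^2),\\
k_i&=\frac{67C_A-20T_Fn_f-8T_Fn_s}{9},\qquad
\kappa_i=\frac{404C_A-112T_Fn_f-52T_Fn_s}{27}.
\end{align}
The integral of eq.~(\ref{tail}) over $x>\mu^2$ is
\[
\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\sum_ig_i^2C_i\Big[\frac1\epsilon+g_i^2\Big(\frac{\pi_i(\epsilon)}{2\epsilon}-\frac{\beta_i}{\epsilon^2}\Big)\Big].
\]
The $\zeta_2$ terms cancel in its finite part, which is $\frac12\sum g_i^4C_i\kappa_i$. The rest of the integral converges at $\epsilon=0$. It equals the finite part $\mathrm{Pf}\!\int$, defined by cutting the integral at a large $x_{\max}$ and dropping the positive powers of $\ln(x_{\max}/\mu^2)$.

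Collecting all terms, through two loops and for any masses,
\be\label{master}
\boxed{\;\xi=-2\,\Pf dx\sum_{cd}T^cT^d\hat D_{cd}(x)-\sum_ig_i^4C_i\,\kappa_i+\sum_{abc}G_{ab|c}\,\omega(a,b;c)\;}
\ee

\section{The single log in the Standard Model}

Let $W,Z,H,t$ be the squared masses of the heavy particles; all other fermions are massless. The external fermion has isospin $T,T_3$, charge $q$ and hypercharge $Y=q-T_3$. I write $s_w=\sin\theta_w$, $c_w=\cos\theta_w$ and
\[
g_Z=g/c_w,\qquad z=T_3-s_w^2q,\qquad T_\perp^2=T(T+1)-T_3^2 .
\]
The generators are $gT_1$, $gT_2$, $g_Zz$ and $eq$, with $f^{12Z}=gc_w$ and $f^{12A}=e$. Gluons can be left out. Their generators commute with these and they do not mix at one loop, so eq.~(\ref{master}) has no term of order $\alpha\alpha_s$.

To regulate the photon, I give the hypercharge boson a small Stueckelberg mass, which preserves gauge invariance. The photon then has a mass $m_\gamma$. The purely weak quantity is
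\be
\tilde\xi=\lim_{m_\gamma\to0}\big(\xi_{\rm SM}-\xi_{\rm QED}\big),
\ee
where QED contains three leptons and five quarks and has its own $\overline{\rm MS}$ coupling. The ratio ${\cal F}_{\rm SM}/{\cal F}_{\rm QED}$ obeys eq.~(\ref{evol}) with $\tilde\xi$ in place of $\xi$, and with the QED values subtracted from $\gamma$ and $\zeta$.

\paragraph{The $\omega$ terms.}
Summed over $W^{1,2}$ and over the order of $a,b$, the factors $G_{ab|c}$ are
\[
WW|Z:\ 2g^4T_3z,\qquad WW|A:\ 2g^4s_w^2T_3q,\qquad
WZ|W:\ 2g^4c_w^2T_\perp^2,\qquad WA|W:\ 2g^4s_w^2T_\perp^2 .
\]
Define $\theta$ by $Z/W=4\sin^2(\theta/2)$, and let $\Cl_2(\theta)=\mathrm{Im}\,\Li_2(e^{i\theta})$ and $\Cl_3(\theta)=\re\Li_3(e^{i\theta})$. Eq.~(\ref{psi}) at $w=e^{i\theta}$ and at $w=1-e^{i\theta}$ gives
\[
\psi(W,W;Z)=4\zeta_3-4\Cl_3(\theta),\qquad
\psi(Z,W;W)=h(Z/W)-\zeta_2\ln(Z/W)+2\Cl_3(\theta).
\]
In the second case I used Landen's trilogarithm identity \cite{Lewin}, which for $w=1-e^{i\theta}$ reads $\re[\Li_3(w)-\ln|w|\,\Li_2(w)]=\frac12[\zeta_3-\Cl_3(\theta)]$. The result extends from $Z\le W$ to $Z<4W$ by analyticity. Since $h(1)=2\zeta_3$,
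\begin{align}
\omega(W,W;Z)&=2\zeta_3-16\,\Cl_3(\theta)-4\zeta_2L_W,\label{om1}\\
\omega(W,Z;W)&=-2\zeta_3+8\,\Cl_3(\theta)-2h(Z/W)-4\zeta_2L_W.\label{om2}
\end{align}
The photon terms are the limits $Z\to0$, which are finite:
\be\label{om3}
\omega(W,W;0)=-14\zeta_3-4\zeta_2L_W,\qquad \omega(W,0;W)=6\zeta_3-4\zeta_2L_W .
\ee

\paragraph{The result.}
The constants $\kappa_i$ are $446/27$ for $SU(2)$, $-586/27$ for hypercharge and $-2240/81$ for QED. Eq.~(\ref{master}) then gives $\tilde\xi^{(1)}=2g^2T_\perp^2L_W+2g_Z^2z^2L_Z$ and
\be\label{SM}
\boxed{\begin{aligned}
\tilde\xi^{(2)}={}&-2\big[g^2T_\perp^2I_{WW}+g_Z^2z^2I_{ZZ}+2eg_Z\,qz\,I_{AZ}+e^2q^2I_{AA}\big]\\
&-\frac{446}{27}\,g^4T(T+1)+\frac{586}{27}\,g'^4Y^2-\frac{2240}{81}\,e^4q^2-8\zeta_2\,g^4T(T+1)L_W\\
&+4g^4T_\perp^2\Big[c_w^2\big(4\Cl_3(\theta)-\zeta_3-h(Z/W)\big)+3s_w^2\zeta_3\Big]\\
&+4g^4T_3\Big[z\big(\zeta_3-8\Cl_3(\theta)\big)-7s_w^2q\,\zeta_3\Big].
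\end{aligned}}
\ee
The integrals are $I_{WW}={\cal M}_W[\hP_{WW}]$, $I_{ZZ}={\cal M}_Z[\hP_{ZZ}]$ and $I_{AZ}={\cal N}[\hP_{AZ}]$, where
\be
{\cal M}_c[\Pi]=\Pf dx\,\frac{\Pi(x)-\re\Pi(-c)}{(x+c)^2},\qquad
{\cal N}[\Pi]=\Pf dx\,\frac{\Pi(x)}{x(x+Z)} .
\ee
The rest of this section evaluates them, together with the photon term $I_{AA}$.

\paragraph{The self-energies.}
From here on $B_{ab}$ is $\overline{\rm MS}$ subtracted. With $\Delta=va+(1-v)b+v(1-v)x$, define
\begin{align}
B_{ab}&=-\int_0^1dv\,\ln\frac{\Delta}{\mu^2},\qquad \tilde B_{ab}=B_{ab}(x)-B_{ab}(0),\nonumber\\
S_{ab}&=\frac13\Big[xB_{ab}+\Big(2a+2b+\frac{(a-b)^2}{x}\Big)\tilde B_{ab}\Big]+\frac{2x}{9},\label{blocks}\\
V_{ab}&=8xB_{ab}-2S_{ab}+\frac{2x}{3},\qquad F_{ab}=xB_{ab}-S_{ab}.\nonumber
\end{align}
In the background Feynman gauge, and in units of the squared coupling, a pair of vectors with their ghosts contributes $V$ to $\hP$. A pair of scalars contributes $-S$, a vector and a scalar $B$, and a chiral fermion current $-F-(a+b)B$. The SM self-energies \cite{DS,DWD} read
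\begin{align}
\frac{\hP_{WW}}{g^2}={}&c_w^2V_{WZ}+s_w^2V_{W0}-\tfrac14\big(S_{WZ}+S_{WH}\big)
-\tfrac92F_{00}-\tfrac32\big(F_{t0}+tB_{t0}\big)\nonumber\\
&+W\Big[B_{WH}+\Big(1+\frac{(1-2s_w^2)^2}{c_w^2}\Big)B_{WZ}+4s_w^2B_{W0}\Big],\label{PWW}\\
\frac{\hP_{ZZ}}{g_Z^2}={}&c_w^4V_{WW}-\big(\tfrac12-s_w^2\big)^2S_{WW}-\tfrac14S_{ZH}+ZB_{ZH}+2WB_{WW}-\tfrac32\,tB_{tt}\nonumber\\
&-\big(\tfrac{21}{4}-10s_w^2+\tfrac{40}{3}s_w^4\big)F_{00}-\big(\tfrac34-2s_w^2+\tfrac83s_w^4\big)F_{tt},\\
\frac{\hP_{AZ}}{eg_Z}={}&c_w^2V_{WW}-\big(\tfrac12-s_w^2\big)S_{WW}-\big(5-\tfrac{40}{3}s_w^2\big)F_{00}-\big(1-\tfrac83s_w^2\big)F_{tt},\\
\frac{\hP_{AA}}{e^2}={}&V_{WW}-S_{WW}-\tfrac{40}{3}F_{00}-\tfrac83F_{tt}.
\end{align}
They also follow from the conventional self-energies of \cite{Denner} through eq.~(\ref{pinch}), up to the sign convention for the $Z$ field. Constants, including tadpoles, are omitted in $\hP_{WW}$ and $\hP_{ZZ}$ because ${\cal M}_c$ removes them. Since $\hP_{AZ}(0)=0$, the limit $m_\gamma\to0$ is smooth in $I_{AZ}$.

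In the photon term, the light fermions cancel against QED. Write the heavy part of $\hP_{AA}$ as $x\,\pi_h(x)$. The constant $\pi_h(0)$ multiplies $\ln(m_\gamma^2/\mu^2)$. It cancels against the one-loop QED term, because the QED coupling is $e^2[1+\pi_h(0)]$. What survives is
\be\label{IAA}
I_{AA}=\Pf dx\,\frac{\pi_h(x)-\pi_h(0)}{x}
=e^2\Big[-\frac72L_W^2-\frac{40}{3}L_W-\frac{236}{9}+\frac89L_t^2+\frac{80}{27}L_t+\frac{448}{81}\Big].
\ee
Here I used $S_{aa}=-x\int_0^1dv\,(1-2v)^2\ln(\Delta/\mu^2)$ and
\[
\Pf\frac{dx}{x}\,\ln\frac{\Delta}{a}=\frac12\big[L_a-\ln(v-v^2)\big]^2+\zeta_2\qquad(a=b).
\]
The top quark part corresponds to the known heavy fermion effect in QED \cite{BM}.

\paragraph{The integrals.}
For each triple $(a,b;c)$, let $B_c=\re B_{ab}(-c)$ and
\be
J=\Pf\frac{B_{ab}\,dx}{x+c},\qquad
N=c\int_0^\infty\frac{B_{ab}-B_c}{(x+c)^2}\,dx,\qquad
D=c\int_0^\infty\frac{\tilde B_{ab}\,dx}{x(x+c)} .
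\ee
Partial fractions reduce every term of eq.~(\ref{blocks}) to these three:
\begin{gather}
{\cal M}_c[x]=-L_c,\quad {\cal M}_c[xB]=J-N,\quad {\cal M}_c[B]=\frac Nc,\quad {\cal M}_c\Big[\frac{\tilde B}{x}\Big]=\frac{D-N}{c^2},\nonumber\\
{\cal N}[x]=-L_Z,\qquad {\cal N}[xB]=J,\qquad {\cal N}[\tilde B]=\frac DZ\qquad(c=Z).\label{rules}
\end{gather}

To evaluate them, set $\lambda(c)=(a+b-c)^2-4ab$ and $\varphi(x)=\int_0^1dv/\Delta$. Then
\be\label{B}
B_{ab}=2-\frac{L_a+L_b}{2}+\frac{(a-b)\ln(a/b)-\lambda(-x)\,\varphi(x)}{2x}.
\ee
Since $\varphi$ is the two-dimensional bubble, $\int_0^\infty\varphi\,dx/(x+c)=\Phi(a,b,c)$. The substitution $x+a+b=2\sqrt{ab}\cosh\chi$ gives $\mathrm{Pf}\!\int\varphi\,dx=L_aL_b$. For $c\to0$, integrating first over $x$ shows that $\Phi$ approaches
\[
\Phi_0=\frac{1}{a-b}\Big[\ln\frac ab\,\ln\frac{\sqrt{ab}}{c}+\Li_2\Big(1-\frac ba\Big)-\Li_2\Big(1-\frac ab\Big)\Big].
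\]
With $\Psi=(a-b)^2(\Phi-\Phi_0)/2c$, the results are
\begin{align}
J&=\tfrac12\big(L_aL_c+L_bL_c-L_aL_b\big)-2L_c+\Psi+\big(\tfrac c2-a-b\big)\Phi,\nonumber\\
N&=2-L_c-B_c+\Psi-\tfrac12(a+b)\Phi,\label{JND}\\
D&=L_c+B_{ab}(0)-2-\tfrac12(a+b)\Phi_0-\Psi-\big(\tfrac c2-a-b\big)\Phi.\nonumber
\end{align}
The first line follows from eq.~(\ref{B}) and
\[
\frac{\lambda(-x)}{x(x+c)}=1+\frac{(a-b)^2}{cx}-\frac{\lambda(c)}{c\,(x+c)} .
\]
The second is $N=-c\,\partial_cJ-B_c$, where eq.~(\ref{Phi}) gives
\[
\partial_c(\lambda\Phi)=(c-a-b)\Phi-\ln\frac{ab}{c^2}-\frac{a-b}{c}\ln\frac ab .
\]
For the third, $D$ is the value of $J+B_{ab}(0)L_c$ at $c\to0$ minus its value at $c$. The behavior of $\Psi$ in that limit is fixed by $N\to0$.

For $b=0$ one has $B_{a0}=2-L_a-(1+a/x)\ln(1+x/a)$. Eq.~(\ref{f}) then gives directly, with $y=c/a$,
\begin{align}
J&=L_aL_c-\tfrac12L_a^2-2L_c-\zeta_2+(1-1/y)f(y),\nonumber\\
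N&=(1-1/y)\ln|1-y|-\ln y-f(y)/y,\label{JND0}\\
D&=\ln y-1-(1-1/y)f(y).\nonumber
\end{align}
For $a=b=0$, $J=\frac12L_c^2-2L_c+\zeta_2$ and $N=0$. Eq.~(\ref{SM}) is now explicit in terms of logarithms, dilogarithms and trilogarithms.

\section{Comparison with known limits}

The poles found in section 3 give $\gamma^{(2)}=\sum_ig_i^4C_i(4\zeta_2C_A-2k_i)$, which is the known two-loop cusp anomalous dimension. The finite parts can be compared with three results obtained from complete Feynman integrals, without Wilson lines.

\begin{itemize}
\item
{\it $SU(2)$ with $M_H=M_W=\mu$.} Here $J=-2\sqrt3\,\Cl_2(\frac\pi3)$ and $N=[\pi-4\Cl_2(\frac\pi3)]/\sqrt3$. The bosonic part of eq.~(\ref{PWW}) at $s_w=0$ gives $I_{WW}/g^2=\frac{43}{6}J-\frac{15}{2}N$. Moreover $\kappa=\frac{782}{27}$, $\omega=-\frac{10}{3}\zeta_3$ and, for a doublet, $\sum G=\frac32g^4$. Eq.~(\ref{master}) becomes
\be\label{su2}
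\xi^{(2)}/g^4=-\frac{391}{18}-5\zeta_3+\frac{15}{4}\sqrt3\,\pi+\frac{13}{2}\sqrt3\,\Cl_2\Big(\frac\pi3\Big).
\ee
Massless fermions add $(\frac{112}{27}+\frac83\zeta_2)\,C_FT_Fn_f$. These are eqs.~(21) and (20) of \cite{JKPS}.

\item
{\it $SU(2)$ with $M_H=0$.} By eq.~(\ref{JND0}), the triple $(W,0;W)$ has $J=N=-\zeta_2$ and $D=-1$. The Higgs terms of $I_{WW}/g^2$, which were $\frac34N-\frac1{12}J$ in the previous case, become $(1-11\zeta_2)/12$. Eq.~(\ref{su2}) therefore changes by
\[
-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\,\Cl_2\Big(\frac\pi3\Big).
\]
This is the difference between eqs.~(12) and (11) of \cite{JKPS}.

\item
{\it Planar ${\cal N}=4$ Yang--Mills theory on the Coulomb branch.} In the setup of \cite{N4}, an external gluon emits bosons of mass $m$, which interact with massless $U(N_c)$ gluons as the $W$ does with the photon. Only $\omega(m^2,0;m^2)$ contributes, with $\sum G=(g^2N_c)^2$. In dimensional reduction, the vector, scalar, fermion and vector--scalar loops in $\hP$ add up to
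\[
(4xB-S)-3S-4(F+m^2B)+4m^2B=0,
\]
and $\kappa=0$. Eq.~(\ref{om3}) then predicts $\xi(m)=6\zeta_3\,(g^2N_c/16\pi^2)^2$.

In the four-gluon amplitude, the coefficient of the single log in each channel is $-\tilde{\cal G}_0$ in the massive theory and ${\cal G}_0/2$ in the hard part. At two loops $\tilde{\cal G}_0={\cal G}_0=-\zeta_3(g^2N_c/8\pi^2)^2$; see eqs.~(3.4), (3.5), (3.8) and (3.15) of the second paper in \cite{N4}. The difference $-\tilde{\cal G}_0-{\cal G}_0/2$ agrees with the prediction. This tests the planar ladder, which is absent for equal masses and here supplies $4\zeta_3$ of the $6\zeta_3$.
\end{itemize}

For generic $M_Z/M_W$ I know of no independent calculation to compare with.

\section{Lepton pair production at 1 TeV}

In a two-loop coefficient one may set $c_w^2=W/Z$. I take $\mu=M_W=80.4$ GeV, $Z/W=9/7$, $H/W=2.42$ and $t/W=4.6$, which correspond to $M_Z\approx91.2$, $M_H\approx125$ and $m_t\approx172$ GeV.

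Each triple of nonzero masses forms an isosceles triangle. If $\vartheta$ is its apex angle, then $\Phi(a,a,b)=2\Cl_2(\vartheta)/(a\sin\vartheta)$. In $B_c$ one needs $\varphi(-c)=2\vartheta_c/\sqrt{-\lambda(c)}$, where $\vartheta_c$ is the angle opposite to the side $\sqrt c$. The power series of the polylogarithms give $\Cl_3(\theta)=0.2405$, $h(9/7)=2.8504$, and the following values.

\begin{center}
\begin{tabular}{c|ccc}
$(a,b;c)$ & $J$ & $N$ & $D$\\ \hline
$(W,Z;W)$ & $-3.8302$ & $-0.4774$ & $-0.4411$\\
$(W,0;W)$ & $-1.6449$ & $-1.6449$ & $-1$\\
$(W,H;W)$ & $-4.8138$ & $-0.3557$ & $-0.3369$\\
$(t,0;W)$ & $-4.9858$ & $-0.3726$ & $-0.3496$\\
$(W,W;Z)$ & $-3.4222$ & $-0.6509$ & $-0.5778$\\
$(Z,H;Z)$ & $-4.8589$ & $-0.4019$ & $-0.3773$\\
$(t,t;Z)$ & $-7.6449$ & $-0.1928$ & $-0.1881$
\end{tabular}
\end{center}

From eqs.~(\ref{rules}) and (\ref{IAA}),
\[
I_{WW}=-18.28\,g^2,\quad I_{ZZ}=-12.53\,g_Z^2,\quad I_{AZ}=-18.15\,eg_Z,\quad I_{AA}=-14.10\,e^2 .
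\]
With the loop factors restored, eq.~(\ref{SM}) becomes
\be\label{num}
\tilde\xi^{(2)}=\Big(\frac{g^2}{16\pi^2}\Big)^2\Big[13.62\,T_\perp^2+23.80\,T_3^2-8.05\,T_3q-0.77\,q^2\Big].
\ee
The bracket is $7.97$ for $e_L$, $12.76$ for $\nu_L$ and $-0.77$ for $e_R$. The single-mass $SU(2)$ model with three massless generations gives $23.30$ for any doublet.

The same coefficient governs four-fermion processes at fixed angle. Their matching at the weak scale consists of a process independent collinear factor for each leg, and a soft matrix that depends only on the directions \cite{CFKM}. Its whole dependence on the energy is therefore a factor $(s/\mu^2)^{\tilde\xi/2}$ per leg. The other ingredients of the two-loop logs are mass independent anomalous dimensions and one-loop matching coefficients, and these are known \cite{JKPS,CFKM}. For $e^+e^-\to\mu^+\mu^-$ with given chiralities, the term that completes them is
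\be
\frac{\Delta\sigma}{\sigma_B}=2\big(\tilde\xi^{(2)}_e+\tilde\xi^{(2)}_\mu\big)\ln\frac{s}{M_W^2}.
\ee

Take $g^2/16\pi^2=2.7\times10^{-3}$ and $\sqrt s=1$ TeV. Then:
\begin{itemize}
\item
For left-handed leptons this term is $0.12\%$, where the $SU(2)$ value would give $0.34\%$. The largest single cause of the reduction is the top mass in $\hP_{WW}$, which lowers the bracket in eq.~(\ref{num}) by $7.4$.
\item
The Born weights $LL:LR:RL:RR$ are $81:16:16:64$ for $s_w^2=2/9$. In the unpolarized cross section the term is then $0.06\%$, instead of $0.19\%$.
\end{itemize}
These differences show the size of the mass and mixing effects, and they lie within the few per mille allowed for them in \cite{JKPSletter}. They should not simply be added to the cross sections of that paper, whose QED factor is defined differently.

The answer to the question in the title is thus about one per mille at 1 TeV, for the part of the single log that was not known. With it, every two-loop logarithm in light fermion pair production is fixed without any approximation in the $W$, $Z$, Higgs and top masses. For the wider question raised in \cite{source}, what remains at two loops and leading power is the term with no logarithm, which I have neither calculated nor bounded. To reach 1\% of the cross section, its coefficient would have to be about $1400$ in units of $(g^2/16\pi^2)^2$.

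\end{document}
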